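# Asymptotically Exact Phase Diagram and Excitation Spectra of Bose-Fermi Mixtures in a Three-Dimensional Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the three-dimensional Bose-Fermi-Hubbard model at zero temperature and large boson filling $\rho$, with errors controlled in the thermodynamic limit. We prove that its energy density equals that of spinless polarons with explicit hopping $J$ and attraction $V$, up to an explicit constant and an error $O(\rho^{-1/2})$. The coexisting phase of bosons and metallic fermions has width $12(J-V)$ in the fermion chemical potential. It is therefore present for every fixed Bose-Fermi interaction once $\rho$ is large, and it disappears at a sharp threshold $U_{\rm bf}\propto\rho^{1/4}\sqrt{\ln\rho}$. We also obtain the jump of the limiting momentum distribution at the Fermi surface and derive two gapless branches, a sharp Bogoliubov mode and a polaron particle-hole continuum. Bosonic phase coherence is proved up to distances $o(\rho^{3/4})$.

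## 1. INTRODUCTION

Experiments have produced mixtures of Bose and Fermi superfluids [1] and have loaded Bose-Fermi mixtures into three-dimensional (3D) optical lattices [2]. The lattice systems are described by the Bose-Fermi-Hubbard model [3]. Hatsuda and Arahata [4] applied the Gutzwiller approximation to this model and found a phase in which superfluid (SF) bosons coexist with metallic fermions. In their numerical results this phase has two gapless modes, shrinks as $U_{\rm bf}$ grows, and is absent at $U_{\rm bf}=2U_{\rm bb}$.

The model has also been studied by dynamical mean-field theory [5,6], and mean-field criteria for demixing are known [7,8]. The work closest to ours is polaron theory, based on the Lang-Firsov transformation [9–12]. In particular, Privitera and Hofstetter [12] obtained an exponentially reduced hopping and an induced attraction within the Bogoliubov approximation, and evaluated the former for a single slow impurity. Our $J$ and $V$ are the large-filling forms of their expressions. These 3D treatments do not control their errors. Recent rigorous work concerns a continuum mixture in a scaling limit [13], or bosons alone [14–16].

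In this work we prove that the polaron description is asymptotically exact for the full lattice model, at every fermion density and in infinite volume. The error is smaller than the induced attraction at the point where the coexisting phase ends, so that point can be located. To our knowledge this is the first controlled determination of the boundaries and spectra of this phase in 3D. The phase representation of the bosons is standard [17], as are completing squares and Gaussian integration by parts. We combine them in a form that is unaffected by the fermion sign problem.

Section 2 contains the formulation and the basic estimates. The phase diagram is derived in Sec. 3 and the excitation spectra in Sec. 4. Section 5 summarizes the results and their limits.

## 2. FORMULATION

### 2.1 Model and phase representation

On a periodic cubic lattice $\Lambda$ of side $L$, let $n_i=b_i^\dagger b_i$, $m_i=c_i^\dagger c_i$ and $U=U_{\rm bb}$. With each bond $e=(i,j)$ counted once,

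$$
H=-\sum_e\big(t_{\rm b}b_i^\dagger b_j+t_{\rm f}c_i^\dagger c_j+{\rm h.c.}\big)+\sum_i\Big[\frac U2n_i(n_i-1)+U_{\rm bf}n_im_i-\mu_{\rm b}n_i-\mu_{\rm f}m_i\Big].\tag{1}
$$

The boson occupation is not truncated. We fix arbitrary $t_{\rm b},t_{\rm f},U>0$ and define

$$
\rho=\frac{\mu_{\rm b}+6t_{\rm b}}U+\frac12,\quad K=t_{\rm b}(2\rho+1),\quad \epsilon=\sqrt{\frac UK},\quad\omega=\frac U\epsilon,\quad\lambda=\frac{U_{\rm bf}}U,\quad g=\lambda^2\epsilon .
$$

Throughout, $\rho$ is large, so that $\epsilon\asymp\rho^{-1/2}$ is small, and $|\lambda|\le1/\epsilon$. The constants $C,c>0$ depend only on $t_{\rm b},t_{\rm f},U$, unless a path or a period is specified. The limit $L\to\infty$ is always taken first. A *ground state* is any translation-invariant density matrix supported on the lowest eigenspace.

Let $\int_k$ denote the Brillouin-zone average and $q_k=[2\sum_a(1-\cos k_a)]^{1/2}$. Set

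$$
\gamma_r=\int_k\frac{1-\cos k\cdot r}{q_k},\qquad\gamma=\gamma_{(1,0,0)}=\frac16\int_kq_k,\qquad\gamma_\infty=\int_k\frac1{q_k}<\infty .
$$

On a finite lattice these are sums over $k\neq0$. We only use $L\ge\epsilon^{-4}$, for which the difference is negligible at the stated accuracy. The effective model will be

$$
H_{\rm eff}=-J\sum_e(c_i^\dagger c_j+{\rm h.c.})+V\sum_e(m_i-m_j)^2-\mu\sum_im_i,\tag{2}
$$

$$
J=t_{\rm f}\,{\rm e}^{-\gamma g/2},\qquad V=\frac{t_{\rm b}\lambda^2}{4\rho},\qquad\mu=\mu_{\rm f}-U\lambda\rho+\frac{U\lambda^2}2+3\gamma t_{\rm b}\lambda\epsilon .\tag{3}
$$

Its ground-state energy per site is denoted by $\mathcal E_{\rm eff}$. Note that $J,V\le C$.

We allow $n_i=-{\rm i}\partial/\partial\theta_i$ to take all integer values and put $b_i={\rm e}^{-{\rm i}\theta_i}\sqrt{(n_i)_+}$, where $x_+=\max(x,0)$. This does not change the ground-state energy. Indeed, a negative occupation is conserved, and its on-site energy is positive because $\mu_{\rm b}\ge|U_{\rm bf}|$. Replacing it by zero gives a physical trial state of lower energy.

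Define

$$
N_i=n_i-\rho+\lambda m_i,\qquad u_e=\theta_i-\theta_j,\qquad w_e=1-\cos u_e,
$$

and $R_e=R(n_i+1,n_j)$ with $R(x,y)=x+y-2\sqrt{x_+y_+}$. Since $b_i^\dagger b_j=\frac12{\rm e}^{{\rm i}u_e}(n_i+n_j+1-R_e)$, we have exactly

$$
H=H_0+H_1+H_2-t_{\rm f}\sum_e(c_i^\dagger c_j+{\rm h.c.})-(\mu-3\gamma t_{\rm b}\lambda\epsilon)\sum_im_i-\Big(\frac{U\rho^2}2+3t_{\rm b}\Big)|\Lambda|,\tag{4}
$$

$$
H_0=\frac U2\sum_iN_i^2+K\sum_ew_e,\qquad H_1=t_{\rm b}\sum_e(n_i+n_j-2\rho)w_e,\qquad H_2=\frac{t_{\rm b}}2\sum_e({\rm e}^{{\rm i}u_e}R_e+{\rm h.c.}).
$$

### 2.2 Sum-of-squares bound

Let $\nabla$ be the lattice gradient, so that $u=\nabla\theta$. Let $\hat q=(\nabla^T\nabla)^{1/2}$, whose symbol is $q_k$, and let $G=\hat q^{-1}\nabla^T$. Then $GG^T$ and $P=1-G^TG$ are orthogonal projections, and $(\nabla G)_{ee}=2\gamma$.

The function $h(u)=(1+w/4)\sin u$, with $w=1-\cos u$, satisfies

$$
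\frac{h^2}2=w-\frac{3w^3}{16}-\frac{w^4}{32},\qquad h'=1-\frac w4-\frac{w^2}2 .\tag{5}
$$

Let $\alpha=1-\gamma\epsilon/8+O(\epsilon^2)$ be the positive root of $1-\alpha^2=\alpha\gamma\epsilon/4$. Write $h_e=h(u_e)$ and put

$$
X=\alpha Gh,\qquad A_i=\frac{\epsilon N_i-{\rm i}X_i}{\sqrt{2\epsilon}} .\tag{6}
$$

For a state with finite $\langle N_i^2\rangle$ we define

$$
Y=1+\frac1{\epsilon^2|\Lambda|}\Big\langle\sum_iA_i^\dagger A_i+\frac{|Ph|^2}{4\epsilon}+\sum_e\frac{w_e^3}{8\epsilon}\Big\rangle .
$$

**Lemma 1.** *With $\mathcal E_0=3\omega(\gamma-\gamma^2\epsilon/8)$, every such state satisfies $\langle H_0\rangle/|\Lambda|\ge\mathcal E_0+U\epsilon(Y-C)$.*

*Proof.* From $[N_i,X_i]=-{\rm i}\partial_iX_i$ and $(\nabla G)_{ee}=2\gamma$ we obtain

$$
\sum_iA_i^\dagger A_i=\frac\epsilon2\sum_iN_i^2+\frac{\alpha^2}{2\epsilon}\big(|h|^2-|Ph|^2\big)-\alpha\gamma\sum_eh'(u_e).\tag{7}
$$

Insert this in $H_0/\omega=\frac\epsilon2\sum N_i^2+\frac1\epsilon\sum w_e$ and use (5). The term linear in $w$ cancels by the choice of $\alpha$, leaving

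$$
\frac{H_0}\omega=\sum_iA_i^\dagger A_i+\frac{\alpha^2|Ph|^2}{2\epsilon}+\sum_e\Big[\alpha\gamma-\frac{\alpha\gamma w_e^2}2+\frac{\alpha^2}\epsilon\Big(\frac{3w_e^3}{16}+\frac{w_e^4}{32}\Big)\Big].
$$

The bracket is at least $\alpha\gamma+w_e^3/(8\epsilon)-C\epsilon^2$, because $w^3/(32\epsilon)-\gamma w^2/2\ge-C\epsilon^2$. Finally, $\omega\epsilon^2=U\epsilon$. ∎

For the rest of Sec. 2 the state is translation invariant. Write $\|O\|=\langle O^\dagger O\rangle^{1/2}$ and $\|O\|_*=\|O\|+\|O^\dagger\|$. The definition of $Y$, together with (7) for the last bound, gives

$$
\|A_i\|^2,\ \|(G^TA)_e\|^2\le C\epsilon^2Y,\qquad\|(Ph)_e\|^2,\ \langle w_e^3\rangle\le C\epsilon^3Y,\qquad\langle N_i^2\rangle\le C(\epsilon^{-1}+\epsilon Y).\tag{8}
$$

Lower moments of $w_e$ follow from Hölder's inequality.

**Lemma 2.** *Let $O$ be a smooth function of $\theta$ with values in the fermion operators. Then*

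$$
|\langle N_iO+ON_i\rangle|\le C\epsilon^{1/2}Y^{1/2}\|O\|_*,\tag{9}
$$

$$
\Big|\alpha\langle h_eO\rangle-\frac{{\rm i}\epsilon}2\big\langle[(G^TN)_e,O]\big\rangle\Big|\le C\epsilon^{3/2}Y^{1/2}\|O\|_* .\tag{10}
$$

*Proof.* Since $O$ commutes with $X$, we have $N_iO+ON_i=\sqrt{2/\epsilon}\,(A_i^\dagger O+OA_i)$. The Schwarz inequality and (8) give (9).

For (10), put $a=(G^TA)_e$. Then

$$
\alpha h_e=\alpha(Ph)_e+{\rm i}\sqrt{\epsilon/2}\,(a-a^\dagger),\qquad(a-a^\dagger)O=\sqrt{\epsilon/2}\,[(G^TN)_e,O]+Oa-a^\dagger O .
$$

Every term other than the commutator is bounded by (8). ∎

**Lemma 3.** *Let $n_{\rm f}=\langle m_i\rangle$, and let $d$ be the bond average of $\langle(m_i-m_j)^2\rangle$. Then*

$$
\langle H_1+H_2\rangle/|\Lambda|=-3\gamma t_{\rm b}\lambda\epsilon\,n_{\rm f}+3Vd+O(\epsilon Y^{2/3}+\epsilon^{3/2}Y).
$$

*Proof.* In $H_1$ write $n_i+n_j-2\rho=N_i+N_j-\lambda(m_i+m_j)$. The sum $N_i+N_j$ commutes with $w_e$, so (9) bounds its contribution by $C\epsilon^{3/2}Y^{5/6}$. Next, (10) with $O=m_ih_e$ gives

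$$
\alpha\langle m_ih_e^2\rangle=\gamma\epsilon\langle m_ih'(u_e)\rangle+O(\epsilon^2Y^{2/3}).
$$

By (5) and (8), this means $\langle m_iw_e\rangle=\gamma\epsilon n_{\rm f}/2+O(\epsilon^2Y^{2/3}+\epsilon^3Y)$. The same holds for $m_j$. Since $|\lambda|\le1/\epsilon$, this accounts for $H_1$.

For $x_0,y_0\in[\rho/2,2\rho]$ and all real $x,y$, the first-order Taylor remainder of $R$ at $(x_0,y_0)$ is at most

$$
C[(x-x_0)^2+(y-y_0)^2]/\rho .\tag{11}
$$

Within distance $\rho/4$ this holds because the second derivatives are $O(1/\rho)$. Beyond that distance, $R$ and its Taylor polynomial are both bounded by $C$ times the distance.

Expanding at $(\rho-\lambda m_i,\rho-\lambda m_j)$ therefore gives

$$
R_e=\frac{\lambda^2}{4\rho}(m_i-m_j)^2+\kappa N_i+\kappa'N_j+\tilde R,\qquad|\tilde R|\le C(\epsilon+\epsilon^2N_i^2+\epsilon^2N_j^2),
$$

where $\kappa,\kappa'=O(\epsilon)$ are functions of $m_i,m_j$. We treat the three types of term in turn.

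- The first term contributes $3Vd$ per site to $H_2$, with error $C\langle w_e\rangle\le C\epsilon Y^{1/3}$.
- We have ${\rm e}^{{\rm i}u_e}N_i=\frac12\{{\rm e}^{{\rm i}u_e},N_i\}-\frac12{\rm e}^{{\rm i}u_e}$, and similarly for $N_j$. By (9), the linear terms contribute $O(\epsilon+\epsilon^{3/2}Y^{1/2})$.
- The operator ${\rm e}^{{\rm i}u_e}$ shifts $N_i$ and $N_j$ by one. The Schwarz inequality and (8) then give $|\langle{\rm e}^{{\rm i}u_e}\tilde R\rangle|\le C(\epsilon+\epsilon^3Y)$. ∎

### 2.3 Dressed fermions

A fermion displaces $\lambda$ bosons, and $\lambda$ need not be an integer. To describe this, fix a smooth odd $2\pi$-periodic function $F$ with $F(u)=u$ for $|u|\le1$. Call a bond *bad* if $u_e$ is farther than 1 from $2\pi\mathbb Z$. By (8), a bond is bad with probability at most $C\epsilon^3Y$.

The circulation of $F(u_e)$ around a plaquette without bad bonds is zero, since it is a multiple of $2\pi$ of modulus at most 4.

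Regard a lattice path $p$ from $j$ to $i$ as a function on bonds with $\nabla^Tp=\delta_i-\delta_j$. Put

$$
F_p=\sum_ep_eF(u_e),\qquad D_p=c_i^\dagger c_j\,{\rm e}^{-{\rm i}\lambda F_p}.
$$

Then

$$
[N_l,D_p]=\lambda\sum_ep_e\nabla_{el}\,\big(1-F'(u_e)\big)D_p,\tag{12}
$$

which vanishes unless the path contains a bad bond.

**Lemma 4.** *Let $p$ have displacement $r\ne0$, let $D$ be $1$ or some $D_{p'}$, and let $|s|\le1/\epsilon$. With constants depending on the paths,*

$$
\langle D\,{\rm e}^{{\rm i}sF_p}\rangle={\rm e}^{-\gamma_r\epsilon s^2/2}\langle D\rangle+O(\epsilon Y^{1/2}+\epsilon^2Y).\tag{13}
$$

*Proof.* Put $O=D{\rm e}^{{\rm i}sF_p}$ and $\chi(s)=\langle O\rangle$, so that $\chi'={\rm i}\langle F_pO\rangle$. We have $|F-\alpha h|\le C(\epsilon w^{1/2}+w^{3/2})$. Hence $F$ can be replaced by $\alpha h$ in the prefactor $F_p$, with error $C\epsilon^{3/2}Y^{1/2}$.

Now sum (10) along $p$. By (12) and $p^T\nabla Gp=2\gamma_r$, the commutator equals $2\gamma_rsO$, up to terms of size $C/\epsilon$ supported on bad bonds. Thus

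$$
\chi'=-\gamma_r\epsilon s\chi+O(\epsilon^{3/2}Y^{1/2}+\epsilon^3Y).
$$

Integrate this equation and use $\int_0^{|s|}{\rm e}^{-\gamma_r\epsilon(s^2-v^2)/2}dv\le C\epsilon^{-1/2}$. ∎

Let $H_{\rm dr}$ be (2) with $c_i^\dagger c_j$ replaced by $D_e$ on each bond.

**Lemma 5.** *We have $\langle H_{\rm dr}\rangle/|\Lambda|\ge\mathcal E_{\rm eff}-C(\epsilon+\epsilon^2Y)$. This remains true if the translates of $sD_p+{\rm h.c.}$, with $p$ fixed and $|s|\le1$, are added to $H_{\rm dr}$ and the corresponding undressed terms are added to $H_{\rm eff}$.*

*Proof.* For fixed $\theta$, $H_{\rm dr}$ describes fermions in a static gauge field. Divide the lattice into cubes of side $\ell=\lceil1/\epsilon\rceil$ and drop the terms joining different cubes. This costs $C/\ell$ per site.

In each cube, gauge away the phases on the tree of paths that start at a corner and follow axes 1, 2 and 3 in turn. The phase left on any other bond is $\lambda$ times the circulation around a fixed strip of at most $2\ell$ plaquettes. It vanishes unless that strip contains a bad bond, an event of probability at most $C\ell\epsilon^3Y$.

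Setting the remaining phases to zero costs at most $C$ per affected term. Each cube then carries $H_{\rm eff}$ with open boundaries. Its energy is at least $\ell^3\mathcal E_{\rm eff}-C\ell^2$, as one sees by tiling space with copies of its ground state. ∎

## 3. PHASE DIAGRAMS

### 3.1 Ground-state energy

**Theorem 1.** *Let $\mathcal E_{\rm b}=\mathcal E_0-U\rho^2/2-3t_{\rm b}$. Uniformly in $\mu_{\rm f}$ and $|\lambda|\le1/\epsilon$, the ground-state energy per site of (1) is*

$$
\mathcal E=\mathcal E_{\rm b}+\mathcal E_{\rm eff}+O(\epsilon).\tag{14}
$$

*Every ground state satisfies*

$$
Y\le C,\qquad\langle H_{\rm dr}\rangle/|\Lambda|\le\mathcal E_{\rm eff}+C\epsilon,\qquad\langle n_i\rangle=\rho-\lambda n_{\rm f}+O(\epsilon^{1/2}).\tag{15}
$$

*Proof. Lower bound.* Apply Lemmas 1 and 3 to (4), and apply Lemma 4 to $c_i^\dagger c_j=D_e{\rm e}^{{\rm i}\lambda F_e}$. The errors total $C(\epsilon Y^{2/3}+\epsilon^{3/2}Y)$, which is at most $U\epsilon Y/4+C\epsilon$. With Lemma 5, every translation-invariant state therefore obeys

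$$
\frac{\langle H\rangle}{|\Lambda|}\ge\mathcal E_{\rm b}+\frac{\langle H_{\rm dr}\rangle}{|\Lambda|}+\frac34U\epsilon Y-C\epsilon\ \ge\ \mathcal E_{\rm b}+\mathcal E_{\rm eff}+\frac12U\epsilon Y-C\epsilon .\tag{16}
$$

*Upper bound.* We first work on a torus of side $\ell=\lceil\epsilon^{-4}\rceil$. Let $\phi$ be a ground state of $H_{\rm eff}$ there, with fermion number $M$. Choose $\rho'$ with $|\rho'-\rho|\le\ell^{-3}$ such that $\rho'\ell^3-\lambda M$ is an integer.

Let $\zeta$ be a smooth function that equals 1 on $[-\frac14,\frac14]$ and is supported in $(-\frac12,\frac12)$. Consider the state

$$
\Psi(\theta)\propto{\rm e}^{-\theta^T\hat q\theta/2\epsilon}\prod_i\zeta(\theta_i-\theta_0)\;{\rm e}^{{\rm i}\sum_i(\rho'-\lambda m_i)\theta_i}\,\phi .
$$

It is unchanged when all angles increase by $2\pi$. It therefore defines a smooth function on the torus of angles.

Under the Gaussian weight, $\theta_i-\theta_j$ has variance $\gamma_{i-j}\epsilon\le C\epsilon$. The cutoff thus changes the expectations below by at most a power of $1/\epsilon$ times ${\rm e}^{-c/\epsilon}$. On the real prefactor of $\Psi$, $N_i$ acts as $-{\rm i}\partial_i+\rho'-\rho$. Gaussian integration gives

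$$
\frac{\langle H_0\rangle}{\ell^3}=3\omega\Big[\frac\gamma2+\frac{1-{\rm e}^{-\gamma\epsilon/2}}\epsilon\Big]+O(\epsilon)=\mathcal E_0+O(\epsilon),
$$

and, on each bond,

$$
\langle c_i^\dagger c_j\rangle={\rm e}^{-\gamma g/2}\langle\phi|c_i^\dagger c_j|\phi\rangle+O(\epsilon).
$$

Lemma 1 now gives $Y\le C$ for this state, and Lemma 3 applies to its translation average. Its energy per site is therefore $\mathcal E_{\rm b}+\mathcal E_{\rm eff}+O(\epsilon)$.

Tile the large lattice with copies of this state. Each boundary bond costs $O(\rho)$, which amounts to $O(\rho/\ell)=O(\epsilon^2)$ per site. Leftover sites are negligible as $L\to\infty$. This proves (14).

Comparison with (16) gives the first two statements in (15). The third is (9) with $O=1$. ∎

### 3.2 Phase boundaries

Put $\Delta=6(J-V)$. Let $\nu=n_{\rm f}$ for $\mu\le0$ and $\nu=1-n_{\rm f}$ for $\mu>0$. The quantity $d$ is the probability that a bond joins a fermion to a vacancy. It tests mixing on the lattice scale, since it vanishes for macroscopically separated empty and filled regions.

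**Theorem 2.** *Every ground state has the following properties.*

1. *If $|\mu|>\Delta_+$, then $\nu\le C\epsilon/(|\mu|-\Delta_+)$.*
2. *If $s:=\Delta-|\mu|\ge CJ(\epsilon/J)^{2/5}$, then $\min(n_{\rm f},1-n_{\rm f})\ge d/2\ge c(s/J)^{5/2}$.*
3. *If $\Delta<0$, then $d\le C\epsilon/|\Delta|$ for every $\mu_{\rm f}$.*

*Proof.* We use the bond inequality familiar from the ferromagnetic point of the XXZ model, $D_e+D_e^\dagger\le(m_i-m_j)^2$. With (15) it gives

$$
|\mu|\nu-\frac\Delta2d\le\mathcal E_{\rm eff}-\min(0,-\mu)+C\epsilon .\tag{17}
$$

The empty and filled bands show that $\mathcal E_{\rm eff}\le\min(0,-\mu)$. Also $d\le2\min(n_{\rm f},1-n_{\rm f})$. Statements 1 and 3 follow.

For statement 2 and $\mu\le0$, fill the momenta $|k_a|\le\pi x^{1/3}$, where $0<x\le1$. The hopping energy per site is at most $-6Jx+CJx^{5/3}$, and the interaction energy is at most $6Vx$. For $\mu>0$, create holes at the top of the band instead. In both cases

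$$
\mathcal E_{\rm eff}-\min(0,-\mu)\le-sx+CJx^{5/3}.
$$

Choose $x=c(s/J)^{3/2}$. Then (17) gives $\Delta d/2\ge cs^{5/2}J^{-3/2}-C\epsilon$, and $\Delta\le6J$ completes the proof. ∎

The large-filling diagram thus consists of three regions.

| Condition | Fermions | Counterpart in Ref. [4] |
|---|---|---|
| $\mu<-\Delta_+$ | empty band | region VI |
| $-\Delta<\mu<\Delta$ | partly filled band, mixed with the bosons | region IX |
| $\mu>\Delta_+$ | filled band | region VII |

The coexisting phase ends where $J=V$. Let $x_c$ solve

$$
x_c{\rm e}^{x_c}=2\gamma\rho\epsilon\,t_{\rm f}/t_{\rm b}.
$$

By (3), $J=V$ holds at $\gamma g/2=x_c$, that is, at

$$
\boxed{\;|U_{\rm bf}^{\,c}|=U_{\rm bb}\sqrt{\frac{2x_c}{\gamma\epsilon}}\ \sim\ U_{\rm bb}\Big(\frac{2t_{\rm b}\rho}{U_{\rm bb}}\Big)^{1/4}\sqrt{\frac{\ln\rho}\gamma}\;}\tag{18}
$$

This value lies well inside the range $|\lambda|\le1/\epsilon$.

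**Corollary (sharp threshold).** *Fix $\delta,\eta\in(0,1)$ and let $\rho\to\infty$.*

- *If $\gamma g/2\le x_c-\delta$, then $d$ stays bounded away from zero for $|\mu|\le(1-\eta)\Delta$, while $\nu\to0$ for $|\mu|\ge(1+\eta)\Delta$.*
- *If $\gamma g/2\ge x_c+\delta$, then $d\le C_\delta/\ln\rho$ for every $\mu_{\rm f}$.*

*Proof.* At the threshold, $J=V=t_{\rm b}x_c/(2\gamma\rho\epsilon)\asymp\epsilon\ln\rho$. As $g$ increases, $J$ decreases and $V$ increases. In the first case, $J\ge c\epsilon\ln\rho$ and $\Delta\ge6(1-{\rm e}^{-\delta})J$. In the second, $-\Delta\ge c_\delta\epsilon\ln\rho$. Apply Theorem 2. ∎

For fixed $U_{\rm bf}$ we have $g\to0$ and $V\to0$, so the width $2\Delta$ tends to the full bandwidth $12t_{\rm f}$. This includes the couplings $U_{\rm bb}=6$, $U_{\rm bf}=12$ of Ref. [4]. The disappearance reported there does not persist at large $\mu_{\rm b}$.

The mean-field demixing criterion [7,8] compares $U_{\rm bf}^2$ times the fermion density of states with $U_{\rm bb}$, and does not involve $\rho$. It too fails at large filling. The leading induced attraction is the on-site term $-U\lambda^2m_i^2/2$, which for spinless fermions only shifts the chemical potential.

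### 3.3 Coexisting phase

By the *polaron limit* we mean $\rho\to\infty$ with $g$ and $\mu$ converging to finite values that satisfy $|\mu|<6J$. We use the same letters for the limits and put $\xi_k=-2J\sum_a\cos k_a-\mu$.

**Theorem 3.** *(a) Every ground state satisfies*

$$
\big|\langle b_i^\dagger b_j\rangle/\rho-1\big|\le C\big(\epsilon+|i-j|\,\epsilon^{3/2}\big).
$$

*(b) In the polaron limit, for each $r=i-j$,*

$$
\langle c_i^\dagger c_j\rangle\to{\rm e}^{-\gamma_rg/2}\,\Gamma(r),\qquad\Gamma(r)=\int_k\mathbf 1_{\xi_k<0}\cos k\cdot r .
$$

*The momentum distribution of this limit is $Z\,\mathbf 1_{\xi_k<0}$ plus a continuous function, with*

$$
Z={\rm e}^{-\gamma_\infty g/2}>0 .\tag{19}
$$

*Proof.* (a) Repeat the proof of Lemma 4 with $D=1$, $0\le s\le1$ and a shortest path $p$ of length $|p|$. The entries of $\nabla Gp=\nabla\hat q^{-1}(\delta_i-\delta_j)$ are bounded by 2, so each bond contributes an error $C\epsilon^{3/2}$. Since $\gamma_r\le2\gamma_\infty$,

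$$
\langle{\rm e}^{{\rm i}F_p}\rangle=1+O(\epsilon+|p|\epsilon^{3/2}).
$$

Replacing $F_p$ by $\theta_i-\theta_j$ costs $C|p|\epsilon^3$. The factor $\sqrt{(n_i+1)n_j}$ lies between $n_i+1$ and $n_j$. By (8), it differs from $\rho$ by at most $C(\epsilon^{-1/2}+|\lambda|)\le C\rho\epsilon$ in the norm $\|\cdot\|$. This proves (a).

(b) Here $V=O(\epsilon)$. Subtracting the bound on $\langle H_{\rm dr}\rangle$ in (15) from the perturbed bound of Lemma 5 gives

$$
2\,{\rm Re}\big(s\langle D_p\rangle\big)\ge\int_k\Big[\min\big(0,\xi_k+2\,{\rm Re}(s{\rm e}^{-{\rm i}k\cdot r})\big)-\min(0,\xi_k)\Big]-o(1).
$$

The Fermi surface has measure zero, so the integral is $2\,{\rm Re}(s)\Gamma(r)+o(|s|)$. Let $\rho\to\infty$, and then let $s\to0$ in each complex direction. This yields $\langle D_p\rangle\to\Gamma(r)$. Lemma 4 with $s=\lambda$ gives the stated limit.

Finally,

$$
{\rm e}^{-\gamma_rg/2}=Z\exp\Big(\frac g2\int_k\frac{\cos k\cdot r}{q_k}\Big).
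$$

Because $1/q_k$ is integrable, expanding the exponential shows that this is the Fourier transform of $Z$ times a unit mass at $k=0$, plus an integrable function. The convolution of an integrable function with $\mathbf 1_{\xi_k<0}$ is continuous. ∎

Thus the bosons are almost fully condensed on every scale $o(\rho^{3/4})$, and the limiting fermion state is a metal with quasiparticle weight $Z$.

## 4. EXCITATION SPECTRA

The boson density is $n_i=\rho+N_i-\lambda m_i$. Its two fluctuating parts give the two branches of the spectrum.

### 4.1 Bogoliubov mode

Let $E$ be the ground-state energy and $N_k=|\Lambda|^{-1/2}\sum_j{\rm e}^{{\rm i}k\cdot j}N_j$. Define the spectral function $S(k,\Omega)=\langle N_k^\dagger\,\delta(\Omega-H+E)N_k\rangle$.

**Theorem 4.** *In every ground state, with $\Omega_k=\sqrt{UK}\,q_k$,*

$$
\int_k\!\int d\Omega\,S(k,\Omega)=\frac{3\gamma}\epsilon+O(1),\qquad\int_k\!\int d\Omega\,(\Omega-\Omega_k)^2S(k,\Omega)\le\frac{C(1+g)}\epsilon .\tag{20}
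$$

*Proof.* By (6), $\epsilon N_i={\rm i}X_i+\sqrt{2\epsilon}A_i$. Hence

$$
\epsilon\langle N_i^2\rangle=\tfrac12\langle\partial_iX_i\rangle+O(\epsilon)=3\gamma+O(\epsilon),
$$

which is the first statement.

By Parseval's identity, the second integral equals $\|[H,N_i]-\omega(\hat qN)_i\|^2$. We have $[H_0,N_i]={\rm i}K(\nabla^T\sin u)_i$. Replacing $\sin u$ by $\alpha h$ changes this by at most $CK\epsilon^{3/2}\le C\epsilon^{-1/2}$ in norm. Moreover,

$$
{\rm i}K\alpha\nabla^Th={\rm i}K\hat qX=\omega\hat qN-K\sqrt{2\epsilon}\,\hat qA,
$$

and the last term has norm at most $C\epsilon^{-1/2}$ per site.

For $x,y\ge0$ we have $R(x,y)\le|x-y|$. The commutators of $N_i$ with $H_1$ and $H_2$ therefore have norm at most $C(\|n_i-\rho\|+1)\le C(\epsilon^{-1/2}+|\lambda|)$. The fermion hopping contributes at most $C|\lambda|$. Squaring the sum proves (20). ∎

The root-mean-square linewidth is $O(\sqrt{1+g})$, whereas the frequency scale is $\omega\asymp\rho^{1/2}$. The fraction of the total weight farther than $\eta\omega$ from the Bogoliubov branch is at most $C(1+g)\epsilon^2/\eta^2$. This also bounds the weight in this channel of any amplitude mode separated from that branch.

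### 4.2 Fermionic mode

We probe the slow branch with a Bragg pulse. At time $t=0$ we apply ${\rm e}^{{\rm i}\sum_i\varphi_im_i}$ to a ground state, where $\varphi$ is any fixed real periodic function. The state then evolves under the full Hamiltonian (1).

**Theorem 5.** *In the polaron limit, $\langle m_i(t)\rangle$ converges to the density of an ideal Fermi gas with dispersion $\xi_k$, initially in its ground state and subjected to the same pulse. The convergence is uniform on bounded time intervals.*

*Proof.* The pulse changes only the fermion hopping energy, by at most $C$ per site. Energy conservation and (16), applied to the translation average, give $Y\le C/\epsilon$ at all times. The state remains periodic. Hence (8) and Lemmas 2 and 4 hold with constants depending on the period.

We evaluate ${\rm i}\langle[H,D_p]\rangle$ for a fixed path from $j$ to $i$, using $|\lambda|\le C\epsilon^{-1/2}$. Only finitely many terms of $H$ contribute.

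- We have $[H_0,D_p]=\frac U2\sum_l\{N_l,[N_l,D_p]\}$. By (12), $\|[N_l,D_p]\|_*\le C|\lambda|(\epsilon^3Y)^{1/2}\le C\epsilon^{1/2}$. By (9), the expectation is $O(\epsilon^{1/2})$.
- The commutator $[n_l,D_p]$ is a function of $\theta$ and the fermions bounded by $C|\lambda|$. So $H_1$ contributes at most $C|\lambda|\max_e\langle w_e\rangle=O(\epsilon^{1/6})$.
- The bound (11) at $(\rho,\rho)$ controls $|R_e|$ by $C/\rho$ times one plus the squared deviations of the two occupations from $\rho$. The Schwarz inequality then bounds the contribution of $H_2$ by $C(\epsilon^{-1}+\lambda^2)/\rho=O(\epsilon)$.
- The fermion hopping replaces $c_i^\dagger$ by $c_a^\dagger$ for a neighbor $a$ of $i$, or acts similarly at $j$. If $e$ is the step from $i$ to $a$, the resulting operator is $D_{p+e}{\rm e}^{{\rm i}\lambda F_e}$. By Lemma 4, its expectation is ${\rm e}^{-\gamma g/2}\langle D_{p+e}\rangle+O(\epsilon^{1/2})$.

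Two fixed paths with the same endpoints give the same operator unless one of finitely many bonds is bad. Choose one path for each pair of sites and put $\Gamma_{ij}(t)=\langle D_p\rangle$. Then

$$
\frac{d\Gamma_{ij}}{dt}=-{\rm i}J\Big(\sum_{a\sim i}\Gamma_{aj}-\sum_{b\sim j}\Gamma_{ib}\Big)+O(\epsilon^{1/6}).
$$

By the proof of Theorem 3, $\Gamma_{ij}(0)\to{\rm e}^{-{\rm i}(\varphi_i-\varphi_j)}\Gamma(i-j)$. These are the equation of motion and the initial data of the ideal gas.

Iterate the integral equation $n$ times. Only finitely many error terms occur, and the remainder is at most $(12J|t|)^n/n!$ because $|\Gamma_{ij}|\le1$. Let $\rho\to\infty$ and then $n\to\infty$. ∎

The linear response of the limiting gas at wave vector $Q$ has the frequencies $\xi_{k+Q}-\xi_k$ with $\xi_k<0<\xi_{k+Q}$. The second gapless branch is therefore a particle-hole continuum, narrowed by the factor ${\rm e}^{-\gamma g/2}$.

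## 5. CONCLUSION

We have determined the ground-state phase diagram of the 3D Bose-Fermi-Hubbard model at large boson filling, with proved error bounds in the thermodynamic limit. The coexisting phase occupies $|\mu|<6(J-V)$ and ends at the coupling (18). In the polaron limit it has a Fermi surface with weight (19). Its density excitations are a Bogoliubov mode and a polaron particle-hole continuum. These results turn the shrinking, the disappearance and the two gapless modes found numerically in Ref. [4] into explicit asymptotic laws.

All statements are asymptotic in $\rho$ and assume $|\lambda|\le1/\epsilon$. They do not cover the fillings of order one plotted in Ref. [4]. At fixed $\rho$ we have not proved phase coherence over infinite distances, nor excluded pairing or density-wave order on energy scales that vanish as $\rho\to\infty$. Above the threshold, the mixing probability $d$ is shown to tend to zero, not to vanish identically.
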